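\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tops}{\mathrm{Top}}

\begin{document}
\title{Unbiased House Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Long and Velez showed that, apart from a three-agent exception, Top Trading Cycles is the only efficient and group strategy-proof house allocation mechanism that gives all agents the same distribution of ranks under the uniform prior. We show that equality of a single expected utility is enough, under any symmetric prior for which serial dictatorship does not already have this property. We also find the exact minimum bias of the remaining mechanisms: it is $1/(n-1)$ times that of serial dictatorship. Under the uniform prior, efficiency need not be assumed. With the same exception, Top Trading Cycles is the only group strategy-proof mechanism that gives each agent her top choice with probability at least $(n+1)/(2n)$.
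\end{abstract}

\section{Introduction}

We study the assignment of $n$ objects to $n$ agents without money \citep{HZ}. \citet{LV} call a mechanism \emph{balanced} if the rank of the object an agent receives has the same distribution for all agents when preferences are drawn uniformly. They prove that the balanced, efficient, and group strategy-proof mechanisms are the Top Trading Cycles (TTC) mechanisms from individual endowments and, when $n=3$, the Trading Cycles (TC) mechanisms with three brokers. Our main result reaches this conclusion from one equation per agent, for every symmetric prior and every utility that can detect the unfairness of serial dictatorship. It also gives the optimal bound on how close any other efficient and group strategy-proof mechanism can come to satisfying these equations.

Three employees who are to be assigned three desks illustrate the question. Suppose that their preferences are uniformly random and that their manager looks only at the chance that each gets her top choice. Under serial dictatorship these chances are $(1,2/3,1/3)$. Under TTC they are all $2/3$. If one employee may trade her desk but may keep it only when nobody else claims it, they are $(7/9,7/9,4/9)$. With more employees the manager has many more options. She can give one employee two desks and another none, and then try to compensate the second by letting her inherit desks that others leave behind. The ranks will not be identically distributed, but one might expect that so many parameters suffice to equalize one statistic, at least approximately.

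They do not. Define the \emph{bias} of a mechanism as the largest difference between the expected utilities of two agents. Take any prior that is invariant under renaming agents and under renaming objects. Preferences may be correlated, and utilities may be ranks, top-choice indicators, or random cardinal values. Theorem~\ref{main} shows that an efficient and group strategy-proof mechanism either belongs to the two families of Long and Velez, and has no bias, or has at least $1/(n-1)$ times the bias of serial dictatorship. The bound is attained, for every such prior and every $n$, by TTC with one broker, which is the third mechanism in our example. For top choices under the uniform prior this mechanism has bias $1/n$, and every efficient and group strategy-proof mechanism outside these three families has bias above $1/6$, however large $n$ is.

We then remove efficiency from the hypotheses. Theorem~\ref{maximin} shows that, under the uniform prior, a group strategy-proof mechanism assigns on average at most $(n+1)/2$ top choices, with equality exactly when it is efficient. Hence balancedness and efficiency can be replaced together by one lower bound on each agent's chance of getting her top choice. Finally, Theorem~\ref{divides} allows more objects than agents. There the three axioms of Long and Velez are compatible exactly when the number of agents divides the number of objects. Examples show that individual strategy-proofness is not enough for our characterizations, and that Theorem~\ref{maximin} does not extend to arbitrary utilities.

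The proof of Long and Velez excludes an agent who owns two objects by counting last choices, and excludes a broker by counting top choices. With a single arbitrary statistic we need instead to know what ownership is worth. Our main tool, Lemma~\ref{key}, says that an agent who is guaranteed a set of objects does at least as well, on average, as one who watches the others pick in random order and cuts in just before the first of those objects is taken.

Like Long and Velez, we use the description of efficient and group strategy-proof mechanisms due to \citet{PU} and \citet{Bade}, which extends that of \citet{Papai}. We also use Bade's theorem that these mechanisms all coincide once roles are assigned at random, whose first instance is due to \citet{Knuth} and \citet{AS}. Lemma~\ref{key} holds one role fixed and in general yields an inequality. Its special case for TTC is an equivalence of the kind studied by \citet{SU} and \citet{Carroll}, and its proof adapts the inclusion--exclusion over trading cycles of \citet{PS} and \citet{LS}. Two steps in the proof of Theorem~\ref{maximin} are known, and we include short proofs: a property of two-agent mechanisms from \citet{RA}, and the passage from pairwise efficiency to efficiency from \citet{DK}.

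Two other papers are close to ours. \citet{FPW} introduce order symmetry, which is balancedness for a general prior, and measure departures from it by a normalized form of our bias. They show that TTC is order symmetric under every symmetric prior. Theorem~\ref{main} supplies the converse. \citet{BL} show that, for $n\geq4$, TTC is the only efficient and group strategy-proof mechanism in which each agent can sometimes choose among all objects, and they recover the theorem of Long and Velez from this. They also note that, under the uniform prior, the chance of a top choice is proportional to expected menu size. In their terms, our results show that equality of expected freedom already singles out TTC for $n\geq 4$.

Sec.~\ref{model} sets up the model, Sec.~\ref{results} states and proves the results, and Sec.~\ref{conclusion} discusses what remains open.

\section{Model}\label{model}

\subsection{Environment}

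There are agents $N:=\{1,\dots,n\}$, with $n\geq2$, and a set $H$ of $m\geq n$ objects. We assume $m=n$ unless we say otherwise. Let $\Rcal$ be the set of strict preferences on $H$. Agent $i$ has a preference $R_i\in\Rcal$ with strict part $P_i$, and $\tops(R_i,X)$ is her best object in $X\subseteq H$. We write $(x,y,\dots)$ for a preference that ranks $x$ first and $y$ second. A matching is an injection $\mu:N\to H$. A mechanism $f$ selects a matching $f(R)$ for each profile $R\in\Rcal^N$. The \textbf{menu} of agent $i$ is
\[O_i(R_{-i}):=\{f(R_i',R_{-i})_i:R_i'\in\Rcal\}.\]
She is \textbf{guaranteed} $x$ if $x\in O_i(R_{-i})$ for every $R_{-i}$.

A \textbf{prior} is a joint distribution of a profile $R$ and integrable utilities $(v_i(x))_{i\in N,x\in H}$ such that $v_i(x)\geq v_i(y)$ whenever $x\,P_i\,y$. It is \textbf{symmetric} if it is invariant under each permutation of the agents and under each permutation of the objects. For instance, $R$ may be uniform on $\Rcal^N$, with each agent valuing her $k$-th best object at $s_k$, where $s_1\geq\dots\geq s_n$. The expected utility of agent $i$ is
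\[U_i(f):=\E\,v_i(f(R)_i).\]
In a serial dictatorship the agents pick their best remaining objects in a fixed order. Given a symmetric prior, let $V_t$ be the expected utility of the agent who picks $t$-th. Then $V_1\geq\dots\geq V_n$ (see \eqref{positions} below). Let $\bar V$ be the average of these numbers.

\subsection{Axioms}

The \textbf{bias} of $f$ under a prior is
\[B(f):=\max_{i\in N}U_i(f)-\min_{i\in N}U_i(f),\]
and $f$ is \textbf{unbiased} if $B(f)=0$. Serial dictatorship has bias $V_1-V_n$. A mechanism is \textbf{balanced} if, for each $k$, the number of profiles at which agent $i$ gets her $k$-th best object does not depend on $i$. Equivalently, it is unbiased for uniform $R$ and for all score vectors $(s_k)$ at once.

A mechanism is \textbf{efficient} if it never selects a Pareto dominated matching. It is \textbf{group strategy-proof} if no group can, by changing its reports, make all its members weakly better off and one of them strictly better off.

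We use the following standard facts \citep{Papai,Takamiya}. Group strategy-proofness is equivalent to the conjunction of \emph{strategy-proofness}, which says that each agent gets the best object in her menu, and \emph{non-bossiness}, which says that an agent cannot change the matching without changing her own allotment. It implies \emph{monotonicity}: $f(R')=f(R)$ whenever, for each $i$, every object above $f(R)_i$ in $R_i'$ is also above it in $R_i$. A group strategy-proof mechanism that has every matching in its range is efficient, since the group $N$ can obtain any matching.

\section{Results}\label{results}

Three families of mechanisms appear in our statements.

\textbf{TTC from individual endowments \citep{SS}}: Fix a bijection $\omega:N\to H$. Let each object $\omega_i$ point to agent $i$ and each agent point to her best remaining object. Choose a cycle, give its agents the objects they point to, remove them, and repeat. The outcome, $TTC_\omega(R)$, does not depend on the order in which cycles are chosen.

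\textbf{TTC with one broker \citep{PU}}: Fix $\omega$ and an agent $j$. The mechanism $TTC^j_\omega$ moves $\omega_j$ to the bottom of $R_j$ and then applies $TTC_\omega$.

\textbf{TC with three brokers \citep{Bade,PU}}: Let $m=n=3$ and fix a bijection $b:N\to H$. Among the efficient matchings at $R$, keep those in which the fewest agents $i$ receive $b_i$. If more than one is left, some object $b_i$ is ranked first by at least two agents. Then $TC_b$ selects the remaining matching that is best for $i$ if both other agents rank $b_i$ first, and the one that is worst for $i$ otherwise.

\begin{theorem}\rm\label{main}
Fix a symmetric prior with $V_1>V_n$, and let $f$ be efficient and group strategy-proof.
\begin{enumerate}
\item[(a)] $f$ is unbiased if and only if it is a TTC mechanism from individual endowments or a TC mechanism with three brokers.
\item[(b)] If $f$ is a TTC mechanism with one broker, then $B(f)=(V_1-V_n)/(n-1)$.
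\item[(c)] If $f$ belongs to none of these three families, then
\[B(f)\ \geq\ \frac{1}{(n-1)^2}\sum_{k=1}^{n-1}k(n-k)(V_k-V_{k+1})\ \geq\ \frac{V_1-V_n}{n-1}.\]
\end{enumerate}
\end{theorem}

The condition $V_1>V_n$ cannot be weakened, because serial dictatorship is unbiased when it fails. It holds for uniform $R$ and any nonconstant score vector, so (a) contains the theorem of \citet{LV}. When utility is the indicator of a top choice, it holds for every symmetric prior under which two agents share a top choice with positive probability. The last inequality in (c) is strict if $V_2>V_{n-1}$, and then only the mechanisms in (b) attain the least positive bias. For top choices and uniform $R$ we have $V_t=(n+1-t)/n$, so (b) gives $1/n$ and (c) gives $(n+1)/(6(n-1))$.

Let $p_i(f)$ be the fraction of profiles at which agent $i$ gets her top choice.

\begin{theorem}\rm\label{maximin}
Let $f$ be group strategy-proof. Then $\sum_i p_i(f)\leq(n+1)/2$, with equality if and only if $f$ is efficient. Moreover,
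\[p_i(f)\geq\frac{n+1}{2n}\quad\text{for each }i\in N\]
if and only if $f$ is a TTC mechanism from individual endowments or a TC mechanism with three brokers.
\end{theorem}

\begin{theorem}\rm\label{divides}
Let $m\geq n$. A balanced, efficient, and group strategy-proof mechanism exists if and only if $n$ divides $m$.
\end{theorem}

We begin with the properties of the three families. The first and third are known to be efficient and group strategy-proof \citep{PU,Bade}. The symmetry argument below is that of \citet{LV} and \citet{FPW}.

\begin{lemma}\rm\label{symmetry}
Under a symmetric prior, $TTC_\omega$ and $TC_b$ are unbiased, and $TTC^j_\omega$ gives the same expected utility to all agents other than $j$. Also, $TTC_\omega^j$ is efficient and group strategy-proof.
\end{lemma}

\begin{proof}
Exchange the names of agents $i$ and $k$ and, at the same time, the names of $\omega_i$ and $\omega_k$. This preserves the prior and the definition of $TTC_\omega$, so $U_i=U_k$. The same argument applies to $TC_b$, and to $TTC^j_\omega$ when $i,k\neq j$.

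Let $O$ be the menu of $j$ under $TTC_\omega$. Under $TTC_\omega^j$ she gets her best object in $O\setminus\{\omega_j\}$, or $\omega_j$ if that set is empty. So she cannot gain by misreporting. Strategy-proofness for the others and non-bossiness are inherited from $TTC_\omega$. Finally, suppose that all top choices are distinct. If the top choice of $j$ is not $\omega_j$, everyone gets her top choice. If it is $\omega_j$, the others form cycles among themselves and leave $\omega_j$ to her. So every matching is in the range.
\end{proof}

For the converse we need two published results about an efficient and group strategy-proof mechanism $f$.

\begin{enumerate}
\item \textbf{First round \citep{PU,Bade}.} Let $m\geq n\geq 2$. Unless $f$ is a TC mechanism with three brokers, it has a \emph{control structure} of the following kind. Each object $x$ is controlled by an agent $c(x)$. At most one object, denoted $e$, is \emph{brokered}, and its controller, the broker, controls no other object. Every other object is \emph{owned} by its controller. At a profile $R$, let each object point to its controller, let the broker point to her best object other than $e$, and let every other agent point to her best object. Then each agent in a cycle of this \emph{first-round graph} receives the object she points to.
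\item \textbf{Equivalence \citep[Theorem 1]{Bade}.} At each profile, assigning the agents uniformly at random to the roles in $f$ gives the same distribution over matchings as serial dictatorship with a uniformly random order.
\end{enumerate}

Under a symmetric prior, expected total utility does not depend on the assignment of agents to roles. So the second result gives
\begin{equation}\label{total}
\sum_{i\in N}U_i(f)=n\bar V.
\end{equation}

If a control structure has a broker and only one owner, that owner is in a cycle at every profile and always gets her top choice. The first result then remains true if we declare her the owner of all objects. We therefore assume that \emph{whenever there is a broker there are at least two owners}, and we fix one such structure for each mechanism that has one. The cycles of the first-round graph that avoid agent $i$ do not depend on $R_i$.

\begin{lemma}\rm\label{control}
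Let $m\geq n$ and let $f$ be efficient and group strategy-proof.
\begin{enumerate}
\item[(i)] If agent $i$ is guaranteed $x$, then $f$ has a control structure and $i$ owns $x$.
\item[(ii)] Suppose that $f$ has a control structure. If $i$ is not the broker, then $O_i(R_{-i})=H$ if and only if no cycle of the first-round graph avoids $i$. The menu of the broker is never $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If all agents report $(b_1,b_2,b_3)$, then $TC_b$ gives $b_1$ to agent~3. By renaming, if all agents report the same preference, with $x$ first and $b_i$ among the first two, then $i$ does not get $x$. So $f$ is not $TC_b$, and it has a control structure. No other agent owns $x$, since she would get it by ranking it first. Suppose that $x=e$, and choose an owner $j\neq i$. If everyone ranks $e$ first and an object owned by $j$ second, then $j$ gets $e$. This contradicts the guarantee.

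(ii) The objects in a cycle that avoids $i$ are not in her menu. If no cycle avoids $i$, the path starting at any object $x$ reaches $i$, so she gets $x$ whenever she points to it. If she is not the broker, her menu is therefore $H$. If she is the broker, she gets $x$ when she reports $(e,x,\dots)$, so $e$ is not in her menu.
\end{proof}

We will handle later rounds by applying the first-round result to smaller mechanisms. Call $T\subseteq N$ \textbf{settled} at $R$ if the allotments of its members at $(R_T,R'_{-T})$ do not depend on $R'_{-T}$. The agents in a cycle of the first-round graph form a settled set, and a union of settled sets is settled.

Fix the reports of a settled set $T$. Its objects are never in the menu of another agent. By strategy-proofness and non-bossiness, their positions in the other agents' preferences do not affect the matching. We thus obtain a \textbf{residual mechanism} for the remaining agents and objects. It is efficient and group strategy-proof, and the remaining agents keep their guarantees. A set $T'\subseteq N\setminus T$ is settled in the residual mechanism if and only if $T\cup T'$ is settled in $f$.

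\begin{lemma}\rm\label{cases}
An efficient and group strategy-proof mechanism either belongs to one of the three families above or guarantees two objects to some agent.
\end{lemma}

\begin{proof}
Suppose that $f$ has a control structure and guarantees two objects to nobody. An owner is guaranteed the objects she owns, so $c$ is a bijection. Let $\omega:=c^{-1}$. Let $g:=TTC_\omega$ if there is no broker, and $g:=TTC^j_\omega$ if $j$ is the broker.

Run the algorithm for $g$ at $R$. We show by induction that the set $T$ of agents removed so far is settled under $f$, with the same allotments as under $g$. If one agent remains, she gets the last object. Otherwise, let $C$ be the set of agents in the next cycle, and take any profile that agrees with $R$ on $T\cup C$. Moving the objects of $T$ to the bottom of the preferences of the agents in $C$ does not change the outcome of $f$. After this move, the cycle belongs to the first-round graph. So $f$ executes it, and $T\cup C$ is settled. Hence $f=g$.
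\end{proof}

It remains to find the value of a guarantee. Fix an agent $i$ and a list of $r:=n-1$ preferences $Q_1,\dots,Q_r$. We call the indices $1,\dots,r$ \emph{entries}, and compare two experiments.

In the \textbf{deal}, the entries are assigned to the agents in $N\setminus\{i\}$ by a uniformly random bijection, and each agent reports the preference dealt to her. This determines a random menu $O_i$.

In the \textbf{queue}, the entries pick their best remaining objects in a uniformly random order. Let $y_1,\dots,y_r$ be the successive picks, and let
\[A_t:=H\setminus\{y_1,\dots,y_{t-1}\},\qquad t=1,\dots,n.\]
For a nonempty $K\subseteq H$, let $A(K)$ be the last of the sets $A_1\supset\dots\supset A_n$ that contains $K$.

Suppose that $f$ has a control structure and that $i$ is not the broker. In the deal, let $\Ccal$ be the set of cycles of the first-round graph that avoid $i$. For $\Fcal\subseteq\Ccal$, let $L_\Fcal$ be the set of entries dealt to the agents in these cycles, and let $Z_\Fcal$ be the set of objects in them. In the queue, define the \emph{opening} to consist of the picks up to and including the first pick of an owned object. It has one pick, or two if the first is $e$. It is well defined because $r\geq2$ when there is a broker. Let $L$ and $Z$ be its sets of entries and objects, and let $\Omega$ be the event that its last object is owned by $i$.

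\begin{lemma}\rm\label{count}
In this setting, for any $m\geq n$ and any real function $w$,
\begin{equation}\label{signed}
\E\sum_{\emptyset\neq\Fcal\subseteq\Ccal}(-1)^{|\Fcal|-1}w(L_\Fcal,Z_\Fcal)=\E\big[w(L,Z)\,1_{\Omega^c}\big].
\end{equation}
In particular, $\Pr(\Ccal=\emptyset)=\Pr(\Omega)$.
\end{lemma}

\begin{proof}
Let $\rho$ be an injection from a nonempty set $S$ of entries into $N\setminus\{i\}$. For $l\in S$, let $x_l$ be the object to which $\rho(l)$ points when she reports $Q_l$. Call $\rho$ a \emph{pattern} if the map $\rho(l)\mapsto c(x_l)$ is a permutation of $\rho(S)$, and let $\kappa(\rho)$ be the number of cycles of this permutation. The nonempty subsets of $\Ccal$ correspond exactly to the patterns that the deal extends. Thus the left side of \eqref{signed} is the sum over all patterns of
\[(-1)^{\kappa(\rho)-1}\,\frac{(r-|S|)!}{r!}\,w\big(S,\{x_l:l\in S\}\big).\]

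Suppose that $\rho$ sends at least two entries to agents other than the broker. Exchange the images of the two smallest such entries. These agents point to the top object of the preference dealt to them, so no $x_l$ changes. The permutation is composed with a transposition. Hence we obtain a pattern with the same $S$, the same objects, and the opposite sign. This operation is an involution, so all these terms cancel.

The broker is never a fixed point of the permutation, because she controls only $e$ and does not point to it. So only two kinds of pattern remain, each with one cycle.

Case 1: $S=\{l\}$, and $\rho(l)$ owns $\tops(Q_l,H)$. There is one such pattern for each entry whose top object is owned by an agent other than $i$. Its coefficient is $1/r$.

Case 2: $S=\{l,l'\}$, the broker is $\rho(l')$, $\tops(Q_l,H)=e$, and $\rho(l)$ owns $\tops(Q_{l'},H\setminus\{e\})$. There is one such pattern for each ordered pair $(l,l')$ of distinct entries such that $Q_l$ ranks $e$ first and $\tops(Q_{l'},H\setminus\{e\})$ is owned by an agent other than $i$. Its coefficient is $1/(r(r-1))$.

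These are exactly the openings in $\Omega^c$, with their probabilities. This proves \eqref{signed}. For the last statement, take $w\equiv1$ and use
\begin{equation}\label{ie}
\sum_{\emptyset\neq\Fcal\subseteq\Ccal}(-1)^{|\Fcal|-1}=1_{\Ccal\neq\emptyset}.
\end{equation}
\end{proof}

The next lemma is the main step. Because \eqref{signed} has terms of both signs, an inequality cannot be carried through it by induction. We instead prove an identity for an auxiliary quantity, and compare that quantity with the menu at the end.

\begin{lemma}\rm\label{key}
Let $f$ be efficient and group strategy-proof, and suppose that agent $i$ is guaranteed each object in a nonempty set $K$. For every list $Q_1,\dots,Q_r$ and every function $\phi$ on nonempty sets of objects that is nondecreasing with respect to inclusion,
\[\E\,\phi(O_i)\geq\E\,\phi(A(K)).\]
If $f=TTC_\omega$ and $K=\{\omega_i\}$, then $O_i$ and $A(K)$ have the same distribution.
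\end{lemma}

\begin{proof}
For now let $\phi$ be arbitrary. We define a number $Y=Y(f,R_{-i})$. Remove the largest settled subset of $N\setminus\{i\}$, and let $f^*$ be the residual mechanism and $H^*$ its set of objects. Agent $i$ is guaranteed the objects of $K$ in $f^*$. If she is its only agent, set $Y:=\phi(H^*)$.

Otherwise, by Lemma~\ref{control}(i), $f^*$ has a control structure in which $i$ owns the objects of $K$, so she is not the broker. By maximality of the removed set, no cycle of the first-round graph of $f^*$ avoids $i$. Consider the deal and the queue for $f^*$, with the list of the other remaining agents' preferences restricted to $H^*$. At least one deal has $\Ccal=\emptyset$, so $\Pr(\Omega)>0$ by Lemma~\ref{count}. Set
\[Y:=\E[\phi(A(K))\mid\Omega],\]
computed in this queue on $H^*$.

In both cases $O_i(R_{-i})=H^*$, using Lemma~\ref{control}(ii) in the second. So $Y$ is an average of values of $\phi$ on subsets of the menu. Also, $Y$ does not change if we first pass to the residual mechanism of a settled subset of $N\setminus\{i\}$, because $f^*$ and the remaining preferences are the same.

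We claim that, for the deal and the queue of the original problem,
\begin{equation}\label{identity}
\E\,Y=\E\,\phi(A(K)).
\end{equation}
We use induction on the number of agents. With one agent both sides are $\phi(H)$. With more, $f$ has a control structure in which $i$ owns the objects of $K$.

When $\Ccal=\emptyset$, the menu of $i$ is $H$, so no nonempty subset of $N\setminus\{i\}$ is settled. On this event $f^*=f$, and $Y$ is the constant $\E[\phi(A(K))\mid\Omega]$. Since $\Pr(\Ccal=\emptyset)=\Pr(\Omega)$,
\begin{equation}\label{stop}
\E[Y\,1_{\Ccal=\emptyset}]=\E[\phi(A(K))\,1_\Omega].
\end{equation}
This also holds when both events have probability zero.

For a set $S$ of entries and a set $X$ of $|S|$ objects disjoint from $K$, let $w(S,X)$ be the expectation of $\phi(A(K))$ in the queue with the entries outside $S$ and the objects $H\setminus X$. Set $w:=0$ elsewhere. Condition on the deal extending a given pattern, with entries $S$ and objects $X$. The agents of the pattern are settled, $X$ is disjoint from $K$, and the residual mechanism is determined by the pattern. The other entries are dealt uniformly to the remaining agents other than $i$. By the induction hypothesis, the conditional expectation of $Y$ is $w(S,X)$. Therefore, by \eqref{ie} and Lemma~\ref{count},
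\begin{align*}
\E[Y\,1_{\Ccal\neq\emptyset}]
&=\E\sum_{\emptyset\neq\Fcal\subseteq\Ccal}(-1)^{|\Fcal|-1}w(L_\Fcal,Z_\Fcal)\\
&=\E[w(L,Z)\,1_{\Omega^c}]=\E[\phi(A(K))\,1_{\Omega^c}].
\end{align*}
The last equality holds because an opening in $\Omega^c$ contains no object of $K$, and the entries after it come in uniformly random order. Adding \eqref{stop} gives \eqref{identity}.

If $\phi$ is nondecreasing, then $Y\leq\phi(O_i)$, and the first statement follows. Now let $f=TTC_\omega$ and $K=\{\omega_i\}$. Each agent of $f^*$ is guaranteed her endowment. So, if $i$ is not alone, each of them owns exactly her endowment and there is no broker. Then $\Omega$ is the event that the first pick is $\omega_i$, and on this event $A(K)=H^*$. Thus $Y=\phi(O_i)$ for every $\phi$, and \eqref{identity} gives the second statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix an agent $i$. Draw $(R,v)$ from the prior, and then run the deal and the queue with the list $R_{-i}$. Let $u(X):=\max_{x\in X}v_i(x)$, and let $y_n$ be the object left at the end of the queue, so that $A_t=\{y_t,\dots,y_n\}$. Since the prior is invariant under permutations of agents,
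\begin{equation}\label{positions}
U_i(f)=\E\,u(O_i)\qquad\text{and}\qquad V_t=\E\,u(A_t).
\end{equation}

(c) By Lemma~\ref{cases}, we can choose $i$ to be guaranteed both objects of a pair $K$. Applying Lemma~\ref{key} to each realization of $(R,v)$ gives $U_i(f)\geq\E\,u(A(K))$. Since the prior is invariant under permutations of objects, the right side is the same for all pairs $K$, so we may average over them. In each realization, $A(K)=A_t$ for exactly $n-t$ pairs. Hence
\[U_i(f)-\bar V\ \geq\ \sum_{t=1}^n\left(\frac{2(n-t)}{n(n-1)}-\frac1n\right)V_t
=\frac{1}{n(n-1)}\sum_{k=1}^{n-1}k(n-k)(V_k-V_{k+1}),\]
where we summed by parts using $\sum_{t\leq k}(n+1-2t)=k(n-k)$. By \eqref{total}, $U_i(f)$ exceeds the average expected utility of the other agents by $\frac{n}{n-1}(U_i(f)-\bar V)$. This gives the first inequality. The second follows from $k(n-k)\geq n-1$.

(b) Let $f=TTC^i_\omega$ and $h:=\omega_i$. The menu of $i$ is obtained from her menu under $TTC_\omega$ by deleting $h$, unless $h$ is its only element. By the second part of Lemma~\ref{key}, given $(R,v)$ it is distributed as $A_{\min\{t(h)+1,n\}}$, where $t(h)$ is defined by $y_{t(h)}=h$. The expectation of $u$ on this set is the same for all $h$, by invariance under permutations of objects. Averaging over $h$ gives
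\[U_i(f)=\frac{V_2+\dots+V_n+V_n}{n}=\bar V-\frac{V_1-V_n}{n}.\]
By Lemma~\ref{symmetry} and \eqref{total}, every other agent has expected utility $\bar V+\frac{V_1-V_n}{n(n-1)}$. The difference is $(V_1-V_n)/(n-1)$.

(a) The two families are unbiased by Lemma~\ref{symmetry}. By (b) and (c), every other efficient and group strategy-proof mechanism has positive bias.
\end{proof}

We turn to mechanisms that need not be efficient. The two published results no longer apply, and we argue with two agents at a time. Given agents $i\neq j$, call a profile $R$ \emph{mutual} if both $f(R)_j\in O_i(R_{-i})$ and $f(R)_i\in O_j(R_{-j})$, and \emph{separate} if neither holds. Say that $i$ \emph{envies} $j$ if $f(R)_j\,P_i\,f(R)_i$.

\begin{lemma}\rm\label{pairs}
Let $f$ be group strategy-proof and let $i\neq j$. There are at least as many separate profiles as mutual profiles. There are strictly more if $i$ and $j$ envy each other at some profile.
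\end{lemma}

\begin{proof}
Fix the preferences of the other agents, and write outcomes as pairs of allotments of $i$ and $j$. Let $X_i$ and $X_j$ be the sets of objects that $i$ and $j$ receive as $(R_i,R_j)$ varies. Call $\tops(R_i,X_i)$ the \emph{favorite} of $i$, and similarly for $j$.

Step 1: \emph{At least one of the two agents always gets her favorite} \citep[cf.][]{RA}. Suppose that the outcome is $(x,y)$ and the favorites are $a\neq x$ and $b\neq y$. Some outcomes $(a,b')$ and $(a',b)$ are attainable. By group strategy-proofness, $b'\notin\{b,y\}$ and $a'\notin\{a,x\}$. Let
\begin{align*}
R_i^1&=(a,x,a',\dots),& R_j^1&=(b,y,b',\dots),\\
R_i^2&=(a,a',x,\dots),& R_j^2&=(b,b',y,\dots).
\end{align*}
By monotonicity, the outcome at $(R_i^1,R_j^1)$ is $(x,y)$. So at $(R_i^1,R_j^2)$ agent $j$ gets $b'$ or $y$. If she gets $y$, the outcome is $(x,y)$ by non-bossiness, and both agents would gain by moving to $(a,b')$. Hence she gets $b'$, and group strategy-proofness forces the outcome $(a,b')$. Symmetrically, the outcome at $(R_i^2,R_j^1)$ is $(a',b)$. By monotonicity, both are the outcome at $(R_i^2,R_j^2)$. This is a contradiction.

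Step 2: \emph{At a mutual profile both agents get their favorites.} Let $(R_i,R_j)$ be mutual with outcome $(x,y)$. Then $x\,P_i\,y$ and $y\,P_j\,x$. By Step~1 we may suppose that $x$ is the favorite of $i$. Move $x$ to just above $y$ in $R_j$. Since $x$ is in her menu, $j$ now gets $x$. So $i$ does not get her favorite, and by Step~1, $x$ is now the favorite of $j$. Hence $y$ was her favorite before the move.

Step 3: Starting from this mutual profile, exchange $x$ and $y$ in both preferences, and call the result $(\tilde R_i,\tilde R_j)$. Since $x,y\in X_i\cap X_j$, the favorite of $i$ is now $y$ and that of $j$ is $x$. At $(R_i,\tilde R_j)$ agent $j$ gets $x$, because $x\in O_j(R_i)$. As $x$ is the favorite of $i$ under $R_i$, it follows that $x\notin O_i(\tilde R_j)$. Therefore moving $x$ to the top of $\tilde R_i$ does not change the outcome at $(\tilde R_i,\tilde R_j)$. After this move $i$ does not get her favorite, so $j$ gets $x$ by Step~1. Symmetrically, $y\notin O_j(\tilde R_i)$ and $i$ gets $y$ at $(\tilde R_i,\tilde R_j)$.

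Thus the new profile is separate, its outcome is $(y,x)$, and neither agent envies the other. We recover the original profile from it by exchanging the two objects that $i$ and $j$ receive. So we have an injection from mutual profiles to separate profiles. A profile at which $i$ and $j$ envy each other is separate, by strategy-proofness, and is not in the image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maximin}]
Let $R$ be uniform. The top choice of $i$ is uniform and independent of her menu, so $p_i(f)=\E|O_i|/n$. Every object is assigned, so $|O_i|=1+|\{j\neq i:f(R)_j\in O_i\}|$. By Lemma~\ref{pairs},
\begin{align*}
n\sum_{i\in N}p_i(f)&=n+\sum_{i<j}\big(1+\Pr(\text{mutual for }i,j)-\Pr(\text{separate for }i,j)\big)\\
&\leq n+\binom n2=\frac{n(n+1)}2.
\end{align*}
If $f$ is efficient, equality holds by \eqref{total} with $V_t=(n+1-t)/n$.

Conversely, suppose that equality holds. By Lemma~\ref{pairs}, no two agents ever envy each other. Given a matching $\mu$, let each agent $k$ report
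\[(\mu_k,\mu_{k+1},\dots,\mu_n,\mu_{k-1},\mu_{k-2},\dots,\mu_1).\]
If the outcome is not $\mu$, let $k$ be the first agent who does not get $\mu_k$. She gets some $\mu_s$ with $s>k$, and some agent $l>k$ gets $\mu_k$. Agent $l$ prefers $\mu_s$ to $\mu_k$, so $k$ and $l$ envy each other, a contradiction. Thus every matching is in the range of $f$, and $f$ is efficient.

If $p_i(f)\geq(n+1)/(2n)$ for all $i$, then all these inequalities are equalities and $f$ is efficient. Theorem~\ref{main}(a), applied to top choices, places $f$ in one of the two families. Conversely, these families are efficient and unbiased, so they have $p_i(f)=(n+1)/(2n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{divides}]
Let $m=qn$. Identify $N$ with $\mathbb Z_n$ and $H$ with $\mathbb Z_n\times\{1,\dots,q\}$. Run the TTC algorithm with each object $(j,s)$ pointing to the first remaining agent in the order $j,j+1,\dots,j+n-1$. This is a hierarchical exchange mechanism, so it is efficient and group strategy-proof \citep{Papai}. It is invariant under adding one to the name of each agent and to the first coordinate of each object. Hence it is balanced.

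Conversely, let $f$ satisfy the three axioms. We may assume $m>n$, so $f$ has a control structure. Let $R$ be uniform. The probability that $i$ gets none of her $k$ best objects is $\E\binom{m-|O_i|}{k}/\binom mk$. By balancedness it does not depend on $i$, and hence neither does
\[\Pr(O_i=H)=\sum_{k=0}^{m}(-1)^k\,\E\binom{m-|O_i|}{k}.\]
By Lemma~\ref{control}(ii), this probability is zero for a broker. It is positive for an owner, since all the others may rank one of her objects first. So there is no broker. By Lemmas~\ref{control}(ii) and~\ref{count}, $\Pr(O_i=H)$ is then the probability that the first pick of the queue is owned by $i$, which is $|c^{-1}(i)|/m$. Thus all agents own the same number of objects.
\end{proof}

Two natural strengthenings of our results are false for every $n\geq3$. First, group strategy-proofness cannot be replaced by strategy-proofness in either characterization, or in that of Long and Velez.

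\begin{example}\rm\label{bossy}
Let $\omega\neq\omega'$ satisfy $\omega_1=\omega'_1$. Let $f(R):=TTC_{\omega'}(R)$ if agent~1 ranks $\omega_1$ first, and $f(R):=TTC_\omega(R)$ otherwise. This mechanism is efficient. It is strategy-proof, because agent~1 always gets her allotment under $TTC_\omega$ and, given her report, the others face a fixed TTC mechanism. The permutation of objects that carries $\omega$ to $\omega'$ preserves the event that agent~1 ranks $\omega_1$ first. So $U_i(f)=U_i(TTC_\omega)$ for every $i$ and every symmetric prior. However, $f$ is bossy, so it belongs to none of our families: if the other agents share a preference with $\omega_1$ last, the outcome is $\omega$ or $\omega'$ according to the report of agent~1. $\triangle$
\end{example}

Second, Theorem~\ref{maximin} does not extend to arbitrary utilities. Suppose that $R$ is uniform and that agents care only about avoiding their last choice. Under a strategy-proof mechanism an agent gets her last choice with probability $\Pr(|O_i|=1)/n$. Under TTC this is $1/n^2$, by Lemma~\ref{symmetry} and \eqref{total}.

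\begin{example}\rm\label{last}
Let $n=3$. Move each agent's endowment to the bottom of her preference and apply $TTC_\omega$. As in Lemma~\ref{symmetry}, this mechanism is group strategy-proof and balanced. It is not efficient, since it never selects $\omega$. The menu of $i$ is $\{\omega_i\}$ if the other two agents point to each other's endowments, which has probability $1/4$, and it is $H\setminus\{\omega_i\}$ otherwise. So each agent gets her last choice with probability $1/12<1/9$.

For $n\geq4$, list $n$ triples of agents from $N\setminus\{1\}$ so that nobody appears more than four times: take the $n-1$ cyclically consecutive triples and repeat one. Associate each object with a different item of the list. Let agent~1 pick first, thereby selecting a triple. The other agents outside the triple pick in order of their indices, and the triple divides the last three objects by the mechanism above, with endowments assigned in a fixed order. The result is strategy-proof, non-bossy, and inefficient. Each agent has a singleton menu with probability at most $(4/n)(1/4)=1/n$, so each does at least as well as under TTC. $\triangle$
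\end{example}

\section{Concluding remarks}\label{conclusion}

Among efficient and group strategy-proof mechanisms, the case for TTC depends neither on the uniform prior nor on comparing whole distributions of ranks. Any symmetric prior and any utility under which serial dictatorship is biased select the same mechanisms. The reason is that inheritance cannot offset unequal ownership: an agent who is guaranteed two objects does at least as well as if she had the better of two distinct random positions in a serial dictatorship, whatever the rest of the mechanism does.

Symmetry across objects matters, and without it TTC need not minimize bias. Suppose that three agents all have the preference $(x,y,z)$ or all have the preference $(y,x,z)$, with equal probabilities, and that utility is zero for the last choice and one otherwise. TTC gives expected utilities $(1,1,0)$, up to order. If instead agent~1 picks first and her pick decides who picks second, they can be made $(1,1/2,1/2)$. The question of \citet{LV} about the best mechanism for asymmetric priors remains open, as does their question about schools with several seats.

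We have proved Theorem~\ref{maximin} only for top choices under the uniform prior. Example~\ref{last} rules out a version for all utilities. We do not know whether it holds for expected rank, or for top choices under every symmetric prior with $V_1>V_n$, with $\bar V$ in place of $(n+1)/(2n)$.

\end{document}
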